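\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Immortal Hamiltonian volume flows]{Asymptotic calibration of immortal Hamiltonian volume flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fourth order gradient flow of volume for Lagrangian submanifolds studied by Chen--Warren. In a closed Calabi--Yau manifold of any dimension, we prove that every immortal solution of zero Maslov class subconverges, along every sequence of times tending to infinity, to a finite sum of special Lagrangian cycles. No bound on the curvature or on the Lagrangian angle is assumed. Consequently, every such solution blows up in finite time if its homology class has no special Lagrangian decomposition. We also prove that in $\C^n$, $n\leq4$, every closed solution of zero Maslov class blows up within a time controlled by its volume, and that the same holds for exact and negatively monotone surfaces in $\C^2$. In these cases the results answer in the negative Chen--Warren's question of whether the flow avoids the singularities that are forced on mean curvature flow.
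\end{abstract}

\maketitle

\section{Introduction}

Finding special Lagrangians by a geometric flow is a central problem in Calabi--Yau geometry \cite{TY}. The usual candidate is mean curvature flow, for which singularities are known to be unavoidable \cite{Wolfson,Neves13}.

Chen and Warren \cite{CW} developed an alternative, the gradient flow of volume under Hamiltonian deformations. In their introduction they point to two situations in which mean curvature flow has nowhere to go: closed Lagrangians in $\C^n$, and homology classes without minimal Lagrangians. They raise the possibility that the new flow is more robust and avoids singularities. For graded Lagrangians, which are the candidates for becoming special, this leads to the following question:

\emph{Can a solution exist for all time without producing special Lagrangians?}

We show that it cannot in dimension at most four, and that it cannot in any dimension if it is homologically nontrivial.

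\subsection{The Hamiltonian volume flow}

Throughout, $(X,g,J,\omega,\Omega)$ is either a closed Calabi--Yau manifold of complex dimension $n\geq2$ or $\C^n$. Here $\omega=g(J\cdot,\cdot)$, and $\Omega$ is a parallel holomorphic volume form, normalized so that $\RE\Omega$ has comass one. Let $M$ be a closed oriented $n$-manifold and $F:M\to X$ a Lagrangian immersion with induced measure $\mu$. The \emph{Lagrangian angle} $\theta:M\to\R/2\pi\Z$ and the mean curvature vector $H$ satisfy \cite{HL}
\[
F^*\Omega=e^{i\theta}d\mu,\qquad H=J\nabla\theta .
\]
We call $F$ \emph{graded}, or of zero Maslov class, if $\theta$ lifts to a real-valued function, and we then fix a lift. This is automatic if $b_1(M)=0$.

A smooth family $F:M\times[0,T)\to X$ of Lagrangian immersions is a \emph{Hamiltonian volume flow} if
\begin{equation}\label{eq:HVF}\tag{HVF}
\partial_tF=J\nabla\Div(JH)=-J\nabla\Delta\theta .
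\end{equation}
For $n=1$ this is the curve diffusion flow. According to \cite{CW}, the equation was first considered by Sch\"afer in K\"ahler--Einstein manifolds. Every smooth initial immersion $F_0$ generates a unique solution \cite{CW}, and $T$ always denotes its maximal existence time. The solution is \emph{immortal} if $T=\infty$. Otherwise it \emph{blows up in finite time}, and for closed $X$ its second fundamental form is then unbounded \cite{CW}.

Being graded is preserved by the flow. The volume $V(t):=\mu_t(M)$ satisfies
\begin{equation}\label{eq:dissipation}
V'=-\int_M(\Delta\theta)^2\,d\mu .
\end{equation}
We write $V_0:=V(0)$, and $L_t:=F(\cdot,t)_\#\cur{M}$ for the integral cycle carried by the solution. Its class $[L_t]\in H_n(X;\R)$ is constant. By a \emph{special Lagrangian cycle} we mean a nonzero integral $n$-cycle $S$ that is calibrated by $\RE(e^{-i\vartheta}\Omega)$ for some constant \emph{phase} $\vartheta$. That is, its mass is $\M(S)=S(\RE(e^{-i\vartheta}\Omega))$.

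\subsection{Asymptotic calibration and blowup criteria}

The main theorem describes all limits of all graded immortal solutions.

\begin{theorem}[Asymptotic calibration]\label{thm:main}
Let $X$ be closed, and let $F$ be a graded solution to \eqref{eq:HVF} with $T=\infty$. Put $V_\infty:=\lim_{t\to\infty}V(t)$. Then every sequence $t_j\to\infty$ has a subsequence along which
\[
L_{t_j}\to S_1+\dots+S_K\quad\text{in the flat norm},\qquad \sum_{k=1}^K\M(S_k)\leq V_\infty ,
\]
where $K\geq0$ and the $S_k$ are special Lagrangian cycles, possibly of different phases. Moreover,
\begin{enumerate}
\item[(i)] $K\geq1$ if $n\leq4$ or $[L_0]\neq0$;
\item[(ii)] $\sum_k\M(S_k)=V_\infty$ if $n=2$.
\end{enumerate}
\end{theorem}

The proof also gives a blowup criterion that involves only the class and the volume of the initial datum.

\begin{corollary}[Blowup criterion]\label{cor:blowup}
Let $X$ be closed and $F_0$ graded, and suppose that $n\leq4$ or $[L_0]\neq0$. If $[L_0]$ is not of the form $[S_1]+\dots+[S_K]$ with $K\geq1$ special Lagrangian cycles of total mass at most $V_0$, then $T\leq T_*<\infty$. Here $T_*$ depends only on $X$, $[L_0]$ and $V_0$.
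\end{corollary}

On K3 surfaces the possible limits can often be listed, and subsequences become unnecessary.

\begin{corollary}[K3 surfaces]\label{cor:K3}
Let $X$ be a Ricci-flat K3 surface such that the lattice $\Gamma:=\{\gamma\in H_2(X;\Z):\langle[\omega],\gamma\rangle=0\}$ is negative definite or zero.
\begin{enumerate}
\item[(i)] For every graded immortal solution, $L_t$ converges in the flat norm as $t\to\infty$ to a finite sum of embedded special Lagrangian spheres, with repetitions allowed.
\item[(ii)] If $\Gamma$ has no class of square $-2$, then every graded solution blows up in finite time.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:K3}
Part (ii) applies to nonzero classes. Take a primitive vector $\gamma$ in the K3 lattice with $\gamma^2\leq-4$, and a generic positive vector $\kappa\in\gamma^\perp\otimes\R$. The only lattice vectors orthogonal to $\kappa$ are the multiples of $\gamma$. By the surjectivity of the refined period map \cite[Chapter VIII]{BHPV} and Yau's theorem, $\kappa$ is the K\"ahler class of a Ricci-flat K3 surface, and then $\Gamma=\Z\gamma$. By the Gromov--Lees $h$-principle \cite{Lees}, $\gamma$ is represented by immersed Lagrangian spheres. All of them blow up. Classes of square $-4$ were used by Wolfson \cite{Wolfson} to obtain singular Lagrangian minimizers and singular mean curvature flows.
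\end{remark}

The closest earlier results are the following.

\begin{itemize}
\item Case $n=1$: Polden \cite{Polden} proved blowup for plane curves of rotation number zero, and Chou \cite{Chou} for curves of negative area. Miura \cite{Miura} proved that all immortal solutions become multiply covered circles, which also covers zero area.
\item Case $n\geq2$: Chen--Warren \cite{CW} proved short-time existence, uniqueness and an extension criterion. They recently exhibited the Whitney sphere and certain tori as self-shrinkers \cite{CW26}. We know of no earlier result on general immortal solutions, nor of a blowup criterion for general initial data.
\item Compactness: Neves \cite[Proposition 5.1]{Neves07} proved that graded Lagrangians subconverge to finite unions of special Lagrangians if $H\to0$ in $L^2$, under bounds on area ratios and on the angle. For exactly Hamiltonian stationary Lagrangians there are compactness theorems under total curvature bounds \cite{CW19,CM}.
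\end{itemize}

These compactness theorems do not apply to \eqref{eq:HVF}. There is no maximum principle for $\theta$, and \eqref{eq:dissipation} controls $\Delta\theta$ rather than $\nabla\theta$. The gap between the two is real: $\Delta\theta$ can tend to zero at bounded volume while both $\osc\theta$ and $\int|H|^2$ diverge (Remark \ref{rem:tubes}).

We therefore do not estimate $\theta$ on $M$. We study the distribution of its values, the measure $\theta_\#\mu$ on the real line. Over any bounded range of angles, $\Delta\theta$ does control $H$, and the Michael--Simon inequality forces this measure to concentrate in atoms of definite size. The atoms produce the special Lagrangians. What remains may carry volume, but it vanishes as a current.

\subsection{Lifespan in Euclidean space}

In $\C^n$ the same method gives an explicit time bound. For surfaces we can also allow a nonzero Maslov class. Define the closed one-forms $\lambda:=\langle JF,dF\rangle$ and $\alpha:=d\theta$ on $M$. Their classes in $H^1(M;\R)$ are preserved by the flow.

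\begin{theorem}[Lifespan]\label{thm:lifespan}
Let $F$ be a solution to \eqref{eq:HVF} in $X=\C^n$.
\begin{enumerate}
\item[(i)] If $n\leq4$ and $F_0$ is graded, then $T\leq CV_0^{4/n}$ with $C=C(n)$. The same bound holds in a closed $X$ provided that $V_0\leq v_1$, where $v_1>0$ depends only on $X$.
\item[(ii)] If $n=2$ and $[\lambda]+c[\alpha]=0$ for some $c\geq0$, then $T\leq CV_0^2$ with a universal constant $C$. In the exact case $c=0$ one has $T\leq V_0^2/128$.
\end{enumerate}
\end{theorem}

The powers of $V_0$ are dictated by scaling. The sign of $c$ matters, since the Clifford torus is stationary and has $c<0$.

\begin{remark}
Ekholm--Eliashberg--Murphy--Smith \cite{EEMS} constructed a graded Lagrangian embedding $S^1\times S^2\to\C^3$. By (i), \emph{every} member of its Hamiltonian isotopy class blows up in finite time. Small copies in a Darboux ball give embedded initial data that blow up in any closed Calabi--Yau threefold.
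\end{remark}

Section \ref{sec:prelim} collects the basic estimates and an example that shows their limits. In Section \ref{sec:immortal} we prove Theorem \ref{thm:main} and its corollaries, then Theorem \ref{thm:lifespan}, and we end with open problems.

\section{Preliminaries}\label{sec:prelim}

Integrals and the norms $\|\cdot\|_p$ are taken over $M$ with respect to $\mu$. Note that $\nabla\theta$ and $\Delta\theta$ are globally defined even if $F$ is not graded. The first variation formula gives
\[
V'=-\int\langle H,\partial_tF\rangle=\int\langle\nabla\theta,\nabla\Delta\theta\rangle ,
\]
which is \eqref{eq:dissipation}. Since $\omega(\partial_tF,dF)=d\Delta\theta$, Cartan's formula shows that $\partial_t\lambda$ is exact when $X=\C^n$. The class $[\alpha]$ depends only on the homotopy class of $e^{i\theta}:M\to S^1$. Hence $[\lambda]$ and $[\alpha]$ are conserved.

If $X$ is closed, we fix an isometric embedding $X\subset\R^N$, and we let $\Lambda>0$ be $n$ times the maximal norm of its second fundamental form. If $X=\C^n$, we put $\Lambda:=0$. The Michael--Simon inequality \cite{MS} then gives
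\begin{equation}\label{eq:MS}
\Big(\int\varphi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\leq C_n\int\big(|\nabla\varphi|+(|H|+\Lambda)\varphi\big)
\end{equation}
for every Lipschitz function $\varphi\geq0$ on $M$, where $C_n$ depends only on $n$.

We use two theorems of Federer--Fleming \cite{FF}, \cite[\S\S27, 30, 31]{Simon}. First, integral currents in $X$ with bounded mass and bounded boundary mass subconverge in the flat norm to an integral current, and mass is lower semicontinuous. Second, every compactly supported integral $n$-cycle $Z$ in $\R^N$ bounds a current of mass at most $C\M(Z)^{(n+1)/n}$, where $C=C(n,N)$. In particular,
\begin{equation}\label{eq:isop}
|Z(\eta)|\leq C\,\M(Z)^{1+\frac1n}\|d\eta\|_\infty
\end{equation}
for all smooth compactly supported $n$-forms $\eta$ on $\R^N$.

For a graded immersion of volume $V$, we write
\[
\nu:=\theta_\#\mu,\qquad \varepsilon:=\|\Delta\theta\|_1 .
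\]
Thus $\nu$ is a compactly supported measure on $\R$ of total mass $V$. For an interval $I$ with endpoints $a\leq b$, put $I_\delta:=(a-\delta,b+\delta)$.

\begin{lemma}\label{lem:slab}
Let $F$ be a graded Lagrangian immersion.
\begin{enumerate}
\item[(a)] For all $a<b$,
\[
\int_{\{a<\theta<b\}}|\nabla\theta|^2\leq(b-a)\int_{\{\theta>a\}}|\Delta\theta| .
\]
In particular, $\int_{\{\theta\in I\}}|\nabla\theta|\leq(|I|\,\varepsilon\,\nu(I))^{1/2}$ for every bounded open interval $I$.
\item[(b)] Every open interval of length $\delta$ contains a regular value $c$ of $\theta$ such that $\mathcal H^{n-1}(\{\theta=c\})\leq(V\varepsilon/\delta)^{1/2}$.
\item[(c)] For every compact interval $I$ and every $\delta\in(0,1]$,
\[
\nu(I)^{\frac{n-1}n}\leq C_n\Big(\frac2\delta\int_{\{\theta\in I_\delta\}}|\nabla\theta|+\Lambda\,\nu(I_\delta)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply $\Delta\theta$ by $\min\{(\theta-a)_+,b-a\}$ and integrate by parts. The second assertion then follows from the Cauchy--Schwarz inequality.

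By (a) and the coarea formula, the average of $\mathcal H^{n-1}(\{\theta=c\})$ over an interval of length $\delta$ is at most $(V\varepsilon/\delta)^{1/2}$. So (b) follows from Sard's theorem.

For (c), apply \eqref{eq:MS} to $\chi\circ\theta$, where $0\leq\chi\leq1$, $\chi=1$ on $I$, $\chi=0$ outside $I_\delta$, and $|\chi'|\leq1/\delta$. Then use $|H|=|\nabla\theta|$.
\end{proof}

The speed of the flow involves $\nabla\Delta\theta$, which \eqref{eq:dissipation} does not control. The next lemma shows that the motion of $L_t$ as a current only involves $\Delta\theta$.

\begin{lemma}\label{lem:speed}
Let $X$ be closed. For every smooth $n$-form $\eta$ on $X$ there is $C_\eta$ such that every solution to \eqref{eq:HVF} satisfies
\[
\Big|\frac d{dt}L_t(\eta)\Big|\leq C_\eta\|\Delta\theta\|_1 .
\]
\end{lemma}

\begin{proof}
Wedging with $\omega$ is a bundle isomorphism from $(n-1)$-forms to $(n+1)$-forms. Hence $d\eta=\omega\wedge\xi$ for a smooth $(n-1)$-form $\xi$ on $X$. Using $F^*\omega=0$ and $\omega(\partial_tF,dF)=d\Delta\theta$, we obtain
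\[
\frac d{dt}\int_MF^*\eta=\int_MF^*(\iota_{\partial_tF}d\eta)=\int_Md\Delta\theta\wedge F^*\xi=-\int_M\Delta\theta\,F^*d\xi .\qedhere
\]
\end{proof}

The following example explains the dimension restrictions in our theorems.

\begin{remark}[Thin tubes]\label{rem:tubes}
Let $\gamma:[0,\ell]\to\C$ be a regular curve that vanishes exactly at its endpoints, is affine near them, and equals $e^{ix}$ on an interval of length greater than $2\pi$. The map $(x,y)\mapsto\gamma(x)y$, with $y\in S^{n-1}\subset\R^n$, defines a Lagrangian immersion $S^n\to\C^n$. Where $\gamma=e^{ix}$, the induced metric is a product and $\theta=nx+\mathrm{const}$ is harmonic. Inserting additional turns around the unit circle therefore makes the volume arbitrarily large without changing any $\|\Delta\theta\|_p$.

Rescale these spheres by factors $r\to0$ so that they have volume one, and place them in a flat torus. They shrink to a point, $\osc\theta$ and $\int|H|^2$ diverge, and
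\[
\|\Delta\theta\|_1=O(r^{n-2}),\qquad\|\Delta\theta\|_2^2=O(r^{n-4}).
\]
Thus for $n\geq3$ all the volume can disappear in the limit while $\|\Delta\theta\|_1\to0$. For $n\geq5$ it can disappear even while $\|\Delta\theta\|_2\to0$.
\end{remark}

\section{Immortal solutions}\label{sec:immortal}

\subsection{Concentration of the angle}

We begin with two results on graded immersions that do not involve the flow. The first says that if $\Delta\theta$ is small in the scale-invariant norm, then a definite amount of volume lies in a unit range of angles.

\begin{lemma}\label{lem:gap}
Every graded Lagrangian immersion satisfies
\[
\|\Delta\theta\|_{n/2}^{1/2}+\Lambda\sup_{a\in\R}\nu([a,a+1])^{1/n}\geq c_n:=\frac1{14C_n}.
\]
In particular, $\|\Delta\theta\|_{n/2}\geq c_n^2$ for every closed graded Lagrangian in $\C^n$.
\end{lemma}

\begin{proof}
For $l\in\Z$ let $G_l:=\nu((l,\infty))$. Then $G_l=V$ for $l\ll0$ and $G_l=0$ for $l\gg0$. So there is a least integer $l$ with $G_{l+1}\leq G_l/2$, and for this $l$ we have $G_l>G_{l-1}/2$. Let $I:=[l,l+1]$ and $m:=\nu(I)$. Then
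\[
m\geq G_l-G_{l+1}\geq\tfrac12G_l>\tfrac14G_{l-1}.
\]
Hence $m>0$ and $\nu(I_1)\leq\mu(\{\theta>l-1\})\leq4m$. Lemma \ref{lem:slab}(a) and H\"older's inequality give
\[
\int_{\{\theta\in I_1\}}|\nabla\theta|\leq(4m)^{\frac12}\Big(3\|\Delta\theta\|_{n/2}(4m)^{1-\frac2n}\Big)^{\frac12}\leq4\sqrt3\,\|\Delta\theta\|_{n/2}^{1/2}\,m^{\frac{n-1}n}.
\]
Insert this in Lemma \ref{lem:slab}(c) with $\delta=1$ and divide by $m^{(n-1)/n}$. The result is
\[
1\leq C_n\big(8\sqrt3\,\|\Delta\theta\|_{n/2}^{1/2}+4\Lambda m^{1/n}\big).\qedhere
\]
\end{proof}

The second result is a compactness theorem for almost stationary graded Lagrangians. Its proof uses concentration-compactness \cite{Lions} on the line of angles. Cutting along level sets of $\theta$ to produce special Lagrangian currents goes back to Neves \cite{Neves07}.

\begin{theorem}\label{thm:compact}
Let $X$ be closed, and let $F_j:M_j\to X$ be graded Lagrangian immersions with volumes $V_j\leq V$ and $\varepsilon_j:=\|\Delta\theta_j\|_1\to0$. Then, along a subsequence,
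\[
L_j:=(F_j)_\#\cur{M_j}\to S_1+\dots+S_K\quad\text{in the flat norm},\qquad\sum_k\M(S_k)\leq\lim_jV_j,
\]
where $K\geq0$ and the $S_k$ are special Lagrangian cycles of mass at least $v_0:=(C_n\Lambda)^{-n}$. Moreover,
\begin{enumerate}
\item[(i)] $K\geq1$ if $\|\Delta\theta_j\|_{n/2}\to0$;
\item[(ii)] $\sum_k\M(S_k)=\lim_jV_j$ if $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to subsequences without relabeling. We may assume that $V_j$ converges, and that $L_j$ converges in the flat norm to an integral cycle $L$.

\smallskip
\emph{Step 1: Limits of translates are atomic.} Let $a_j\in\R$, and suppose that the translates $\nu_j':=\nu_j(a_j+\cdot)$ converge vaguely to a measure $\nu$. Let $I$ be a compact interval and $\delta\in(0,1]$. Apply Lemma \ref{lem:slab}(c) to the closure of $a_j+I_\delta$, and then Lemma \ref{lem:slab}(a). This gives
\[
\nu_j'(I_\delta)^{\frac{n-1}n}\leq C_n\Big(\frac2\delta\big((|I|+4\delta)\varepsilon_jV\big)^{1/2}+\Lambda\,\nu_j'(I_{2\delta})\Big).
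\]
Letting $j\to\infty$ and then $\delta\to0$, we get $\nu(I)^{(n-1)/n}\leq C_n\Lambda\,\nu(I)$. So $\nu(I)=0$ or $\nu(I)\geq v_0$. It follows that every point in the support of $\nu$ is an atom of mass at least $v_0$.

\smallskip
\emph{Step 2: Extraction of all atoms.} Consider $K$-tuples of real sequences $(c_{j,1}),\dots,(c_{j,K})$, defined along some subsequence, such that
\begin{align}
&\liminf_j|c_{j,k}-c_{j,l}|>0&&\text{for }k\neq l,\label{eq:sep}\\
&\liminf_j\nu_j\big((c_{j,k}-\delta,c_{j,k}+\delta)\big)\geq v_0&&\text{for all $k$ and all }\delta>0.\label{eq:atom}
\end{align}
Any such tuple has $Kv_0\leq V$. Fix one with the largest possible $K\geq0$, and define
\[
\sigma_j(\delta):=\sup_{a\in\R}\nu_j\Big([a,a+1]\setminus\bigcup_k(c_{j,k}-\delta,c_{j,k}+\delta)\Big).
\]

We claim that $\sigma_j(\delta)\to0$ for each $\delta>0$. Suppose not. Then, along a subsequence, there are sets
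\[
A_j=[a_j,a_j+1]\setminus\bigcup_k(c_{j,k}-\delta,c_{j,k}+\delta)
\]
with $\inf_j\nu_j(A_j)>0$. Translate by $-a_j$. We may assume that the measures $\nu_j$ converge vaguely to some $\nu$, and that their restrictions to $A_j$ converge to a nonzero measure $\tilde\nu\leq\nu$ on $[0,1]$. Let $x$ be a point in the support of $\tilde\nu$. By Step 1, $\nu(\{x\})\geq v_0$. There are points $c_{j,K+1}\in A_j$ with $c_{j,K+1}-a_j\to x$. Adding this sequence to the tuple preserves \eqref{eq:sep} and \eqref{eq:atom}, which contradicts the maximality of $K$.

By a diagonal argument we can now choose $\delta_j\in(0,\frac14)$ with
\[
\delta_j\to0,\qquad\sigma_j:=\sigma_j(\delta_j)\to0,\qquad b_j:=(V\varepsilon_j/\delta_j)^{1/2}\to0 .
\]
Call $c\in\R$ a \emph{good level} if it is a regular value of $\theta_j$ and $\mathcal H^{n-1}(\{\theta_j=c\})\leq b_j$. By Lemma \ref{lem:slab}(b), every open interval of length at least $\delta_j$ contains a good level.

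\smallskip
\emph{Step 3: Each atom gives a special Lagrangian cycle.} Choose good levels
\[
c^-_{j,k}\in(c_{j,k}-2\delta_j,\,c_{j,k}-\delta_j),\qquad c^+_{j,k}\in(c_{j,k}+\delta_j,\,c_{j,k}+2\delta_j),
\]
and let $P_{j,k}:=\{c^-_{j,k}\leq\theta_j\leq c^+_{j,k}\}$. By \eqref{eq:sep}, these compact domains are disjoint for large $j$. We may assume that $\mu_j(P_{j,k})\to m_k$ and $e^{ic_{j,k}}\to e^{i\vartheta_k}$. For small fixed $\delta$ and large $j$ we have
\[
\nu_j\big((c_{j,k}-\delta,c_{j,k}+\delta)\big)\leq\mu_j(P_{j,k})+\sigma_j .
\]
So $m_k\geq v_0$ by \eqref{eq:atom}.

The integral currents $S_{j,k}:=(F_j)_\#\cur{P_{j,k}}$ have boundary mass at most $2b_j$. They therefore subconverge to an integral cycle $S_k$ with $\M(S_k)\leq m_k$. On the other hand, $|\theta_j-c_{j,k}|\leq2\delta_j$ on $P_{j,k}$, and hence
\[
\M(S_k)\geq S_k\big(\RE(e^{-i\vartheta_k}\Omega)\big)=\lim_j\int_{P_{j,k}}\cos(\theta_j-\vartheta_k)\,d\mu_j=m_k .
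\]
Thus $S_k$ is a special Lagrangian cycle of mass $m_k$, and $\sum_km_k\leq\lim_jV_j$.

\smallskip
\emph{Step 4: The remainder vanishes as a current.} Let $E_j:=\R\setminus\bigcup_k(c^-_{j,k},c^+_{j,k})$. This set has $K+1$ components, and
\begin{equation}\label{eq:thin}
\nu_j(E_j\cap[a,a+1])\leq\sigma_j\qquad\text{for all }a\in\R .
\end{equation}
Regular level sets have measure zero, so $(F_j)_\#\cur{\{\theta_j\in E_j\}}$ converges to $R:=L-\sum_kS_k$. We show that $R=0$.

Choose a good level in each interval $(l,l+1)$, $l\in\Z$, and cut $E_j$ at these levels. The resulting intervals have length at most $2$. By \eqref{eq:thin} each has $\nu_j$-measure at most $2\sigma_j$, and only finitely many have positive measure.

Fix $m>0$. In each component of $E_j$, merge consecutive intervals from left to right, starting a new group as soon as the measure reaches $m$. This divides $E_j$ into at most $V/m+K+1$ intervals. Each has measure at most $m+2\sigma_j$, and its finite endpoints are good levels. The preimages of these intervals under $\theta_j$ define integral currents of mass at most $m+2\sigma_j$ and boundary mass at most $2b_j$.

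The number of these currents is bounded independently of $j$. Passing to a subsequence that depends on $m$, we obtain $R=\sum_iZ_i$ for finitely many integral cycles $Z_i$ with $\M(Z_i)\leq m$ and $\sum_i\M(Z_i)\leq V$. By \eqref{eq:isop},
\[
|R(\eta)|\leq C\|d\eta\|_\infty\sum_i\M(Z_i)^{1+\frac1n}\leq CVm^{\frac1n}\|d\eta\|_\infty .
\]
Since $R$ does not depend on $m$, we conclude that $R=0$.

\smallskip
\emph{Step 5: Proof of \textup{(i)} and \textup{(ii)}.} If $K=0$, then $\sup_a\nu_j([a,a+1])=\sigma_j\to0$. By Lemma \ref{lem:gap}, this is impossible when $\|\Delta\theta_j\|_{n/2}\to0$. This proves (i).

Let $n=2$. For $l\in\Z$ put $q_l:=\nu_j([l,l+1])$ and $q_l^*:=\nu_j((l-1,l+2))$, so that $\sum_lq_l^*\leq3V$. Parts (a) and (c) of Lemma \ref{lem:slab} give
\[
q_l\leq C(\varepsilon_j+q_l^*)\,q_l^*,\qquad C=C(X).
\]
For all but at most $4K$ integers $l$ we have $(l-1,l+2)\subset E_j$, and then $q_l^*\leq3\sigma_j$. For the other integers we use \eqref{eq:thin}. Summing over $l$ yields
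\[
\nu_j(E_j)\leq3CV(\varepsilon_j+3\sigma_j)+4K\sigma_j\to0 .
\]
Therefore $\sum_km_k=\lim_jV_j$, which proves (ii).
\end{proof}

\subsection{Convergence and blowup}

We now return to the flow. As in the case of curves \cite[Lemma 3.1]{Miura}, the limit is identified at times of small dissipation, with no prior curvature estimate. Lemma \ref{lem:speed} then transfers the conclusion to all times.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_j\to\infty$, and put $d_j:=V(t_j)-V(t_j+1)$, so that $d_j\to0$. By \eqref{eq:dissipation} there are $t_j'\in[t_j,t_j+1]$ with $\|\Delta\theta\|_2^2(t_j')\leq d_j$. Since $V\leq V_0$, H\"older's inequality gives $\|\Delta\theta\|_1(t_j')\to0$, and also $\|\Delta\theta\|_{n/2}(t_j')\to0$ if $n\leq4$. So Theorem \ref{thm:compact} applies to $F(\cdot,t_j')$. Along a subsequence it gives $L_{t_j'}\to S_1+\dots+S_K$, with the asserted mass bound, with (ii), and with $K\geq1$ if $n\leq4$. Testing with closed forms shows that $\sum_k[S_k]=[L_0]$. Hence $K\geq1$ also if $[L_0]\neq0$.

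By Lemma \ref{lem:speed}, every smooth $n$-form $\eta$ satisfies
\[
|L_{t_j}(\eta)-L_{t_j'}(\eta)|\leq C_\eta\int_{t_j}^{t_j+1}\|\Delta\theta\|_1\,dt\leq C_\eta(V_0d_j)^{1/2}\to0 .
\]
Thus $L_{t_j}$ has the same weak limit as $L_{t_j'}$. These are integral cycles of bounded mass, so the convergence holds in the flat norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
Let $\delta$ be the infimum of $\|\Delta\theta\|_2$ over all closed graded Lagrangian immersions of class $[L_0]$ and volume at most $V_0$. If $\delta=0$, then Theorem \ref{thm:compact} gives special Lagrangian cycles with $\sum_k[S_k]=[L_0]$ and total mass at most $V_0$. As in the previous proof, $K\geq1$, which contradicts the hypothesis. Hence $\delta>0$, and \eqref{eq:dissipation} gives $T\leq V_0/\delta^2$.
\end{proof}

\begin{remark}
The constant $\delta$ does not depend on the topology of $M$. The same time bound therefore holds for a flow interrupted by surgeries, as long as each surgery returns a nonempty closed graded immersion in the same class and does not increase the volume.
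\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
For each $\vartheta$, the form $\RE(e^{-i\vartheta}\Omega)$ is the K\"ahler form of another parallel complex structure $J_\vartheta$ on $(X,g)$. A cycle calibrated by it is a positive holomorphic chain for $J_\vartheta$, by King's theorem \cite{King}. Every irreducible component $C$ of such a chain is calibrated, and hence Lagrangian. So $[C]\in\Gamma\setminus\{0\}$ and $[C]^2<0$. By the adjunction formula, $[C]^2=-2$ and $C$ is an embedded sphere.

If $\Gamma$ has no class of square $-2$, there are therefore no special Lagrangian cycles, and (ii) follows from Corollary \ref{cor:blowup}.

In general, the definite lattice $\Gamma$ has only finitely many classes of square $-2$. The class of $C$ determines its phase, which is the argument of $\int_C\Omega$. Distinct irreducible $J_\vartheta$-curves have nonnegative intersection number, so each class contains at most one such $C$. Hence only finitely many sums of special Lagrangian cycles have total mass at most $V_0$. The curve $t\mapsto L_t$ is continuous and precompact in the flat norm, so its set of limit points as $t\to\infty$ is connected. By Theorem \ref{thm:main} this set is finite, so it is a single point. This proves (i).
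\end{proof}

\subsection{Lifespan estimates}

\begin{proof}[Proof of Theorem \ref{thm:lifespan}\textup{(i)}]
Suppose that $\Lambda V_0^{1/n}\leq c_n/2$. This always holds in $\C^n$, and it defines $v_1$ when $X$ is closed. For $n\leq4$, Lemma \ref{lem:gap} and H\"older's inequality give
\[
\tfrac14c_n^2\leq\|\Delta\theta\|_{n/2}\leq V^{\frac2n-\frac12}\|\Delta\theta\|_2
\]
at all times. By \eqref{eq:dissipation}, $(V^{4/n})'\leq-c_n^4/(4n)$. Hence $T\leq4nc_n^{-4}V_0^{4/n}$.
\end{proof}

For part (ii) the angle need not be single-valued, so we need a different test function. We use the arctangent function in Rivi\`ere's monotonicity formula for exact Hamiltonian stationary surfaces \cite{Riviere}; the first such formula is due to Schoen--Wolfson \cite{SW}. When $c=0$, the identity \eqref{eq:log} below is a regularized form of Rivi\`ere's. The additional point is that a shift of the real part makes the terms coming from $c>0$ nonnegative.

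\begin{lemma}\label{lem:surface}
There is a universal $\varepsilon_0>0$ such that every closed Lagrangian surface in $\C^2$ with $[\lambda]+c[\alpha]=0$ for some $c\geq0$ satisfies $\|\Delta\theta\|_1\geq\varepsilon_0$. If $c=0$, then $\|\Delta\theta\|_1\geq8$.
\end{lemma}

\begin{proof}
Write $\lambda+c\alpha=d\beta$ and $\varepsilon:=\|\Delta\theta\|_1$. Fix $p\in M$ and set
\[
F_p:=F-F(p),\qquad\beta_p:=\beta-\beta(p)-\langle JF(p),F\rangle,\qquad s:=\tfrac12|F_p|^2 .
\]
Let $\tau$ be the tangential part of $JF_p$. Then $\beta_p(p)=0$ and $\nabla\beta_p=\tau+c\nabla\theta$. The Lagrangian condition and $\Delta F=J\nabla\theta$ give
\[
|\nabla s|^2+|\tau|^2=2s,\qquad\Delta s=2-\tau\cdot\nabla\theta,\qquad\Div\tau=\nabla s\cdot\nabla\theta .
\]
For $a>0$, the function $\zeta:=s+a+i\beta_p$ therefore satisfies
\begin{align*}
\Delta\zeta&=2+c|H|^2+i\nabla\zeta\cdot\nabla\theta+ic\Delta\theta,\\
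|\nabla\zeta|^2&=2s+2c\,\tau\cdot\nabla\theta+c^2|H|^2 .
\end{align*}

Write $\log\zeta=\log|\zeta|+ih$ with $|h|<\pi/2$. We take the real part of the identity $\Delta\log\zeta=\Delta\zeta/\zeta-\nabla\log\zeta\cdot\nabla\log\zeta$, and use $|\nabla\log|\zeta||^2+|\nabla h|^2=|\nabla\zeta|^2/|\zeta|^2$. This gives
\begin{equation}\label{eq:log}
\Delta\log|\zeta|=\frac B{|\zeta|^2}+2|\nabla h|^2-\nabla h\cdot\nabla\theta+\frac{c\beta_p}{|\zeta|^2}\Delta\theta,
\end{equation}
where
\[
B:=(2+c|H|^2)(s+a)-|\nabla\zeta|^2=2a+c(s+a-c)|H|^2-2c\,\tau\cdot\nabla\theta .
\]
Integrate \eqref{eq:log} over $M$. Since $\int\nabla h\cdot\nabla\theta=-\int h\Delta\theta$ and $|\beta_p|/|\zeta|^2\leq1/(2a)$, we obtain
\begin{equation}\label{eq:B}
\int\frac B{|\zeta|^2}\leq\Big(\frac\pi2+\frac c{2a}\Big)\varepsilon .
\end{equation}

\emph{Case $c=0$.} Here $B=2a$. In normal coordinates $x$ at $p$ we have $s=\frac12|x|^2+O(|x|^3)$ and $\beta_p=O(|x|^3)$. Substitute $x=\sqrt a\,y$ and let $a\to0$. By Fatou's lemma,
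\[
\frac\pi2\varepsilon\geq\int_{\R^2}\frac{2\,dy}{(1+|y|^2/2)^2}=4\pi .
\]
Hence $\varepsilon\geq8$.

\emph{Case $c>0$.} Since $\varepsilon$ is scale-invariant, we may assume that $c=1$. Take $a=2$. We have $2|\tau\cdot\nabla\theta|\leq2\sqrt{2s}\,|H|\leq s|H|^2+2$, so $B\geq2+|H|^2$. Define
\[
D_r(p):=\{|F_p|\leq r,\ |\beta_p|\leq r^2\}\subset M .
\]
On $D_2(p)$ we have $|\zeta|^2\leq32$. So \eqref{eq:B} gives
\[
\int_{D_2(p)}(2+|H|^2)\leq64\varepsilon .
\]
Let $\chi$ be the $1$-Lipschitz function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\varphi:=\chi(|F_p|)\chi(|\beta_p|)$. Then $\varphi=1$ on $D_1(p)$, $\varphi=0$ outside $D_2(p)$, and $|\nabla\varphi|\leq3+|H|$. By \eqref{eq:MS} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:doubling}
\mu(D_1(p))\leq C\varepsilon\,\mu(D_2(p))\qquad\text{for all }p\in M,
\end{equation}
with a universal constant $C$.

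To compare the two sides, give $\C^2\times\R$ the Heisenberg group law
\[
(z,w)(z',w')=(z+z',\,w+w'+\langle Jz,z'\rangle).
\]
Let $\Phi:=(F,\beta)$ and $Q_r:=\{|z|\leq r,\ |w|\leq r^2\}$. Then $(F_p,\beta_p)=\Phi(p)^{-1}\Phi$, so $D_r(p)$ is the preimage of $\Phi(p)Q_r$ under $\Phi$. Fix an open neighborhood $U$ of the identity with $U^{-1}U\subset Q_1$, and cover $Q_2$ by a finite number $N_0$ of left translates $g_iU$. If $\Phi(p)g_iU$ contains a point $\Phi(q)$, then it is contained in $\Phi(q)Q_1$. Therefore
\[
\mu(D_2(p))\leq N_0\sup_{q\in M}\mu(D_1(q)).
\]
This supremum is positive and finite. Taking the supremum over $p$ in \eqref{eq:doubling} gives $1\leq CN_0\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifespan}\textup{(ii)}]
The condition $[\lambda]+c[\alpha]=0$ holds at all times. By \eqref{eq:dissipation} and Lemma \ref{lem:surface},
\[
(V^2)'=-2V\|\Delta\theta\|_2^2\leq-2\|\Delta\theta\|_1^2\leq-2\varepsilon_0^2 .
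\]
Hence $T\leq V_0^2/(2\varepsilon_0^2)$, and we may take $\varepsilon_0=8$ when $c=0$.
\end{proof}

We finish with what remains open. Theorem \ref{thm:main} gives convergence as currents only, and outside the setting of Corollary \ref{cor:K3} we have not shown that the limit is independent of the sequence of times. Its two supplements are restricted to low dimensions. By Remark \ref{rem:tubes}, these restrictions cannot be removed by an argument that looks at one time slice and uses only the smallness of the stated norms of $\Delta\theta$. We nevertheless expect that the flow does not sustain such thin tubes.

\begin{conjecture}
Every closed graded solution to \eqref{eq:HVF} in $\C^n$ blows up in finite time also for $n\geq5$.
\end{conjecture}

A counterexample would need an unbounded angle. Indeed, choose a unit interval $I$ of maximal $\nu$-measure $m$. Then $m\geq V/(1+\osc\theta)$ and $\nu(I_1)\leq3m$. Lemma \ref{lem:slab} gives $\|\Delta\theta\|_1\geq c\,m^{1-2/n}$ with $c=c(n)>0$, and then \eqref{eq:dissipation} yields
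\[
\int_0^T(1+\osc\theta)^{-2+\frac4n}\,dt\leq C(n)\,V_0^{4/n}
\]
in every dimension. The corresponding problem in a closed manifold concerns the loss of volume.

\begin{conjecture}
In Theorem \ref{thm:main}, the equality $\sum_k\M(S_k)=V_\infty$ holds also for $n\geq3$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CM} J.~Chen, J.~M.~S.~Ma, \emph{Compactness of Hamiltonian stationary Lagrangian submanifolds in symplectic manifolds}, arXiv:2209.12668.

\bibitem{CW19} J.~Chen, M.~Warren, \emph{Compactification of the space of Hamiltonian stationary Lagrangian submanifolds with bounded total extrinsic curvature and volume}, arXiv:1901.03316.

\bibitem{CW} J.~Chen, M.~Warren, \emph{A geometric flow towards Hamiltonian stationary submanifolds}, arXiv:2403.13997.

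\bibitem{CW26} J.~Chen, M.~Warren, \emph{The Whitney sphere and tori as self-shrinkers}, arXiv:2611.33504.

\bibitem{Chou} K.-S.~Chou, \emph{A blow-up criterion for the curve shortening flow by surface diffusion}, Hokkaido Math. J. \textbf{32} (2003), 1--19.

\bibitem{EEMS} T.~Ekholm, Y.~Eliashberg, E.~Murphy, I.~Smith, \emph{Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. \textbf{23} (2013), 1772--1803.

\bibitem{FF} H.~Federer, W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{HL} R.~Harvey, H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{King} J.~R.~King, \emph{The currents defined by analytic varieties}, Acta Math. \textbf{127} (1971), 185--220.

\bibitem{Lees} J.~A.~Lees, \emph{On the classification of Lagrange immersions}, Duke Math. J. \textbf{43} (1976), 217--224.

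\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{MS} J.~H.~Michael, L.~M.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Miura} T.~Miura, \emph{Asymptotic circularity of immortal area-preserving curvature flows}, arXiv:2410.06183.

\bibitem{Neves07} A.~Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484.

\bibitem{Neves13} A.~Neves, \emph{Finite time singularities for Lagrangian mean curvature flow}, Ann. of Math. \textbf{177} (2013), 1029--1076.

\bibitem{Polden} A.~Polden, \emph{Curves and surfaces of least total curvature and fourth-order flows}, Ph.D. thesis, Universit\"at T\"ubingen, 1996.

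\bibitem{Riviere} T.~Rivi\`ere, \emph{Almost monotonicity formula for H-minimal Legendrian surfaces in the Heisenberg group}, arXiv:2108.09685.

\bibitem{SW} R.~Schoen, J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. \textbf{58} (2001), 1--86.

\bibitem{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{TY} R.~P.~Thomas, S.-T.~Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. \textbf{10} (2002), 1075--1113.

\bibitem{Wolfson} J.~Wolfson, \emph{Lagrangian homology classes without regular minimizers}, J. Differential Geom. \textbf{71} (2005), 307--313.

\end{thebibliography}

\end{document}
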